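\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\FF}{\mathcal F}
\newcommand{\Ld}{L^2_\diamond(\Sigma)}
\newcommand{\Hd}{H^1_\diamond(\Omega)}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of uniqueness and Lipschitz stability in Electrical Impedance Tomography with finitely many electrodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harrach (2019 Inverse Problems 35 024005) proved that sufficiently many electrodes in the Complete Electrode Model determine a conductivity from a finite-dimensional set of piecewise analytic functions, with Lipschitz stability under a-priori bounds. We give a short, self-contained proof of this theorem and of its continuum counterparts. A sequence of counterexamples is ruled out by one fixed boundary current, and a single energy estimate carries this current over to the electrodes. The proof uses neither derivatives of the forward maps nor error rates for the electrode model. It also applies when the conductivity is unknown near the boundary and the electrodes occupy only a boundary part.
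\end{abstract}

\section{Introduction}

Electrical Impedance Tomography (EIT) seeks the conductivity $\sigma$ in
\[
\nabla\cdot(\sigma\nabla u)=0\quad\text{in }\Omega
\]
from currents and voltages on $\partial\Omega$. In the continuum model, the data form the Neumann-to-Dirichlet operator $\Lambda(\sigma)$ on a boundary part $\Sigma$. In the Complete Electrode Model (CEM), they form the current-to-voltage matrix $R_M(\sigma)$ of $M$ electrodes.

Let $\FF_{[a,b]}$ be a finite-dimensional set of piecewise analytic conductivities with values in $[a,b]$. Building on the linearized result of Lechleiter and Rieder \cite{LR}, Harrach \cite[Theorem~3.1]{H} proved that there is $c>0$ such that, for all large $M$,
\begin{equation}\label{eq:intro}
\norm{R_M(\sigma_1)-R_M(\sigma_2)}\ge c\,\norm{\sigma_1-\sigma_2}_\infty
\quad\text{for all }\sigma_1,\sigma_2\in\FF_{[a,b]}.
\end{equation}
He obtained the same estimate for $\Lambda(\sigma)$ and for its Galerkin projections. His proof analyses inf--sup expressions in the Fr\'echet derivatives of $\Lambda$ and $R_M$ and rests on seven quoted lemmas. The substantial ones are the existence of localized potentials \cite{G,HU}, a definiteness theorem for piecewise analytic functions \cite{HU}, and an $O(h)$ operator-norm approximation of the linearized continuum model by the linearized CEM \cite{GS,Hy}. For the last of these he assumes that the conductivity is known and smooth near $\partial\Omega$ and that the electrodes satisfy a Poincar\'e-type inequality.

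We prove all three estimates without quoting any of these lemmas. We keep Harrach's combination of monotonicity, concentration of energy and compactness, and simplify it in three ways.
\begin{itemize}
\item One lemma, which describes how the zero set of a piecewise analytic function ends, yields both the sign property and the unique continuation that we need. A short orthogonality argument then produces a current that detects a given conductivity difference.
\item This one current rules out an entire sequence of counterexamples. Fr\'echet derivatives, inf--sup expressions and semicontinuity arguments are not needed.
\item The electrode potentials only have to converge, at no particular rate. This follows by testing the CEM with electrode averages.
\end{itemize}
The two extra assumptions mentioned above then drop out, and partial boundary data are covered, see Theorem~\ref{thm:cem}. Apart from elementary Hilbert and Sobolev space theory, we use only Baire's theorem and the analyticity of solutions of analytic elliptic equations. As in \cite{H}, the constants are not explicit.

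Several ingredients have known origins. The monotonicity inequality is due to Kang, Seo and Sheen \cite{KSS} and Ikehata \cite{I}; for the CEM see \cite{HU2}. Runge approximation by duality goes back to Lax \cite{L} and Malgrange \cite{M}. It was applied to piecewise analytic conductivities by Kohn and Vogelius \cite{KV}, and it is a known route to localized potentials, see, e.g., \cite{HM}. Lemma~\ref{lem:sign} is a version of \cite[Theorem~A.1]{HU}, and the use of Baire's theorem and of Taylor expansion at an interface follows that work. Lemma~\ref{lem:ucp} is well known, cf.\ \cite{D,HU}. The extended electrodes are Hyv\"onen's \cite{Hy}, and quantitative relatives of Lemma~\ref{lem:cem} can be found in \cite{Hy,GS,FR}.

Other approaches to finitely many measurements take a result for the full data as their input. Alberti and Santacesaria \cite{AS} transfer full-data Lipschitz stability to finite-rank projections; their compactness argument is also behind estimate \eqref{eq:eps} below. C\^arstea \cite{C} derives H\"older stability from uniqueness. Alberti, Aroua, Felisi and Santacesaria \cite{AAFS} bound the number of electrodes in terms of the full-data constant when the conductivity is constant near an analytic boundary. For known separated inclusions, Zhu, Zhong and Harrach \cite{ZZH} prove \eqref{eq:intro} by the method of \cite{H}. The interchange of the two conductivities in Lemma~\ref{lem:one} and the factor $\mu_M^{-1}$ in Theorem~\ref{thm:cem} also appear in their work.

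Section~\ref{sec:cont} deals with the continuum model and Section~\ref{sec:cem} with the CEM. Each section states its results first, then develops the tools, and ends with the proofs of the theorems.

\section{Stability in the continuum model}\label{sec:cont}

\subsection{Setting and main results}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a smoothly bounded domain with compact closure, and $\Sigma\subseteq\partial\Omega$ is nonempty and relatively open. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\Sigma)$ and $\norm{\cdot}_\infty$ for the norm of $L^\infty(\Omega)$. Norms without a subscript are $L^2$-norms or operator norms. The spaces $\Ld$ and $\Hd$ consist of the functions with mean zero on $\Sigma$.

Let $0<a<b$. For $\sigma\in L^\infty(\Omega)$ with $\sigma\ge a$ and $g\in\Ld$, let $u^g_\sigma\in\Hd$ be the solution of
\begin{equation}\label{eq:cm}
\int_\Omega\sigma\nabla u^g_\sigma\cdot\nabla w\dx=\langle g,w\rangle\quad\text{for all }w\in H^1(\Omega),
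\end{equation}
and put $\Lambda(\sigma)g:=u^g_\sigma|_\Sigma\in\Ld$. Subtracting two such equations and testing with the difference of the solutions gives
\begin{equation}\label{eq:cont}
a\norm{\nabla(u^h_\sigma-u^g_\tau)}\le\norm{\sigma-\tau}_\infty\norm{\nabla u^g_\tau}+C\norm{h-g},
\end{equation}
where $C$ depends only on $\Omega$ and $\Sigma$.

The next definition covers the classes of \cite[Definitions~2.1 and~2.2]{H}. We write $x=(x',x_d)$.

\begin{definition}\label{def:pa}
\begin{enumerate}
\item[(a)] A \emph{smooth boundary piece} of an open set $O\subseteq\R^d$ is a set $\Gamma\subseteq\partial O$ that lies, in suitable Cartesian coordinates, on the graph $x_d=\gamma(x')$ of a function $\gamma\in C^\infty(\R^{d-1})$, such that $O$ coincides with $\{x_d>\gamma(x')\}$ near each point of $\Gamma$.
\item[(b)] A function in $L^\infty(\Omega)$ is \emph{piecewise analytic} if there are disjoint domains $O_1,\dots,O_L\subseteq\Omega$, its \emph{cells}, with the following properties. Their closures cover $\overline\Omega$, each $\partial O_l$ is a countable union of closures of smooth boundary pieces, and the restriction of the function to $O_l$ extends analytically to a neighbourhood of $\overline{O_l}$.
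\end{enumerate}
\end{definition}

We fix a set $\FF\subseteq L^\infty(\Omega)$ whose span is finite-dimensional and consists of piecewise analytic functions, and let $\FF_{[a,b]}:=\{\sigma\in\FF:\ a\le\sigma\le b\}$. The cells may vary from one function to another. The two continuum results are \cite[Theorems~2.3 and~2.4]{H}.

\begin{theorem}\label{thm:full}
For some $c>0$ and all $\sigma_1,\sigma_2\in\FF_{[a,b]}$,
\[
\norm{\Lambda(\sigma_1)-\Lambda(\sigma_2)}\ge c\,\norm{\sigma_1-\sigma_2}_\infty.
\]
\end{theorem}

\begin{theorem}\label{thm:gal}
Let $G_1\subseteq G_2\subseteq\dots$ be closed subspaces of $\Ld$ with dense union, and let $P_n$ be the orthogonal projection onto $G_n$. Then there are $N\in\N$ and $c>0$ such that
\[
\norm{P_n(\Lambda(\sigma_1)-\Lambda(\sigma_2))P_n}\ge c\,\norm{\sigma_1-\sigma_2}_\infty
\quad\text{for all }n\ge N\text{ and }\sigma_1,\sigma_2\in\FF_{[a,b]}.
\]
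\end{theorem}

Both theorems are proved in Subsection~\ref{sec:proofs}.

\subsection{Interfaces, unique continuation and Runge approximation}

It is convenient to treat the exterior $O_0:=\R^d\setminus\overline\Omega$ as one more cell. The cells then cover $\R^d$ up to their boundaries, which are null sets. A \emph{box} about a point $y$ of a smooth graph $x_d=\gamma(x')$ is a set
\[
B=\{x:\ |x'-y'|<\rho,\ |x_d-\gamma(x')|<\rho\},\qquad\rho>0.
\]
Its parts above, on and below the graph are denoted by $B^+$, $B^0$ and $B^-$. To \emph{shrink} $B$ means to replace it by a box contained in $B$ about any point of $B^0$. Supports are essential supports.

All the geometry of the proof is contained in the following lemma.

\begin{lemma}\label{lem:front}
Let $O_0,\dots,O_L$ be cells as above, and let $U\subseteq\R^d$ be open and connected. Let $0\not\equiv f\in L^2_{\rm loc}(U)$ be analytic in each $U\cap O_l$, and let $Z$ be a connected component of $U\setminus\supp f$. Then there are a box $B\subseteq U$ and an index $l$ with
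\[
B^-\subseteq Z,\qquad B^+\subseteq O_l,\qquad f\not\equiv0\text{ in }B^+.
\]
These properties persist when $B$ is shrunk.
\end{lemma}

\begin{proof}
The set $T:=U\cap\partial Z$ is nonempty, locally compact and contained in $\supp f$. Hence every $x\in T$ lies in one of the finitely many sets
\[
K_l:=\overline{\{\xi\in U\cap O_l:\ f(\xi)\ne0\}}.
\]
For this $l$ we have $x\in\partial O_l$. Otherwise $f$ would be analytic in a ball about $x$, and it would vanish there because the ball meets $Z$. So $T$ is covered by countably many closed sets $\overline\Gamma\cap K_l$, where $\Gamma$ is a smooth boundary piece of $O_l$. By Baire's theorem, one of them contains a neighbourhood in $T$ of some $y\in T$. Thus there is a box $B\subseteq U$ about $y$, for the graph that carries $\Gamma$, with
\[
T\cap B\subseteq\overline\Gamma\cap K_l.
\]

The connected sets $B^\pm$ avoid $\partial Z$, so each of them lies in $Z$ or is disjoint from $Z$. At least one lies in $Z$ since $y\in\partial Z$, and at most one does since $y\in\supp f$. Hence $B^0\subseteq T$, and so $B^0\subseteq K_l$.

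As $y\in\overline\Gamma$, the set $B^0$ contains a point of $\Gamma$. Shrinking $B$ about this point, we get $B\cap O_l=B^+$. Now $B^0\subseteq K_l$ shows that $f\not\equiv0$ in $B^+$, also after any further shrinking. The half that lies in $Z$ must therefore be $B^-$.
\end{proof}

We apply this lemma once to a conductivity difference and once to a potential.

\begin{lemma}\label{lem:sign}
Let $\kappa\not\equiv0$ be piecewise analytic. There are a connected open set $U\subseteq\R^d$ and an open ball $D$ such that, for $\kappa$ or for $-\kappa$ in place of $\kappa$,
\begin{equation}\label{eq:sign}
U\cap\partial\Omega\subseteq\Sigma,\qquad U\not\subseteq\overline\Omega,\qquad \overline D\subset U\cap\Omega,\qquad
\kappa\ge0\text{ in }U\cap\Omega,\qquad\kappa>0\text{ in }D.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\kappa$ by zero, and take a ball $\omega$ centred on $\Sigma$ with $\omega\cap\partial\Omega\subseteq\Sigma$. Apply Lemma~\ref{lem:front} to $\kappa$ in $\Omega\cup\omega$, with a component $Z$ that meets $O_0$. Then $B^+\subseteq\Omega$, and after shrinking $B$, the function $\kappa|_{B^+}$ has an analytic extension $\tilde\kappa\not\equiv0$ to $B$.

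By analyticity in $x_d$, there is a least $r\ge0$ with $\partial_d^r\tilde\kappa\not\equiv0$ on $B^0$. Shrink $B$ so that $\partial_d^r\tilde\kappa$ has no zero in $B$. By Taylor's formula in $x_d$, starting from $B^0$, the function $\kappa$ has the strict sign of $\partial_d^r\tilde\kappa$ throughout $B^+$. Since $\kappa=0$ in $Z\supseteq B^-$, we can take $U:=Z\cup B$ and any ball $D$ with $\overline D\subset B^+$.
\end{proof}

For the second application, recall that weak solutions of $\nabla\cdot(\sigma\nabla v)=0$ are analytic in every open set in which $\sigma$ is positive and analytic \cite[Theorem~7.5.1]{Ho}.

\begin{lemma}\label{lem:ucp}
Let $\sigma\ge a$ be piecewise analytic and extended by $1$ outside $\Omega$, and let $U\subseteq\R^d$ be open and connected. If $v\in H^1_{\rm loc}(U)$ solves $\nabla\cdot(\sigma\nabla v)=0$ in $U$ and vanishes in a nonempty open subset, then $v\equiv0$.
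\end{lemma}

\begin{proof}
The function $v$ is analytic in each $U\cap O_l$. If $v\not\equiv0$, Lemma~\ref{lem:front} gives a box with $v=0$ in $B^-$ and $v\not\equiv0$ in $B^+\subseteq O_l$. After shrinking $B$, the function $\sigma|_{B^+}$ has a positive analytic extension $\tilde\sigma$ to $B$. Since $\nabla v=0$ in $B^-$, we have $\tilde\sigma\nabla v=\sigma\nabla v$ a.e.\ in $B$. Hence $v$ is analytic in all of $B$, and so it vanishes in $B^+$, a contradiction.
\end{proof}

We can now find a current that detects $\kappa$.

\begin{lemma}\label{lem:runge}
Let $\kappa\in L^\infty(\Omega)$, $U$ and $D$ satisfy \eqref{eq:sign}. For every piecewise analytic $\sigma\ge a$ there is $g\in\Ld$ with $\norm g=1$ and
\[
\int_\Omega\kappa|\nabla u^g_\sigma|^2\dx>0.
\]
\end{lemma}

\begin{proof}
Take a function in $C_c^\infty(U\cap\Omega)$ that equals $x_1$ on $\overline D$, and replace it inside $D$ by the solution of $\nabla\cdot(\sigma\nabla\varphi)=0$ with the same values on $\partial D$. The resulting $\varphi\in H^1(\Omega)$ is supported in $U$ and is not constant in $D$. Put $A:=D\cup(\Omega\setminus U)$. We claim that $\nabla\varphi|_A$ is a limit in $L^2(A)^d$ of fields $\nabla u^g_\sigma|_A$.

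Let $F\in L^2(A)^d$ be orthogonal to all these fields, and let $v\in\Hd$ solve
\[
\int_\Omega\sigma\nabla v\cdot\nabla w\dx=\int_AF\cdot\nabla w\dx\quad\text{for all }w\in H^1(\Omega).
\]
The choice $w=u^g_\sigma$ gives $\langle g,v\rangle=0$ for all $g\in\Ld$, so that $v|_\Sigma=0$. The extension of $v$ by zero therefore lies in $H^1(U)$. It solves $\nabla\cdot(\sigma\nabla v)=0$ in $U\setminus\overline D$, which is connected because $d\ge2$, and it vanishes in $U\setminus\overline\Omega\ne\emptyset$. By Lemma~\ref{lem:ucp}, $v=0$ in $U\setminus\overline D$. In particular $v|_D\in H^1_0(D)$, and the choice $w=\varphi$ gives
\[
\int_AF\cdot\nabla\varphi\dx=\int_D\sigma\nabla v\cdot\nabla\varphi\dx=0.
\]
This proves the claim.

Since $\kappa\ge0$ in $\Omega\setminus A$, an approximating sequence of currents $g_j$ satisfies
\[
\int_\Omega\kappa|\nabla u^{g_j}_\sigma|^2\dx\ \ge\ \int_A\kappa|\nabla u^{g_j}_\sigma|^2\dx\ \longrightarrow\ \int_D\kappa|\nabla\varphi|^2\dx>0.
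\]
Take $j$ large and normalize $g_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:full} and Theorem \ref{thm:gal}}\label{sec:proofs}

The following consequence of Lemmas~\ref{lem:sign} and~\ref{lem:runge} serves both measurement models.

\begin{lemma}\label{lem:one}
Let $\sigma_k,\tau_k\in\FF_{[a,b]}$ with $\sigma_k\ne\tau_k$ for $k\in\N$. After passing to a subsequence and possibly interchanging the two sequences,
\[
\tau_k\to\tau\quad\text{and}\quad\kappa_k:=\frac{\tau_k-\sigma_k}{\norm{\tau_k-\sigma_k}_\infty}\to\kappa\quad\text{in }L^\infty(\Omega),
\]
and there is $g\in\Ld$ with $\norm g=1$ and $\int_\Omega\kappa|\nabla u^g_\tau|^2\dx>0$.
\end{lemma}

\begin{proof}
The sequences $\sigma_k$, $\tau_k$ and $\kappa_k$ are bounded in the finite-dimensional space $\spn\FF$, so we may assume that all three converge in it. The limits are piecewise analytic, the first two are at least $a$, and $\norm\kappa_\infty=1$. Interchanging the sequences reverses the sign of $\kappa$. By Lemma~\ref{lem:sign} we can thus arrange \eqref{eq:sign}, and Lemma~\ref{lem:runge}, applied with the conductivity $\tau$, provides $g$.
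\end{proof}

By Dirichlet's principle, $\langle g,\Lambda(\sigma)g\rangle$ is the maximum of $2\langle g,w\rangle-\int_\Omega\sigma|\nabla w|^2\dx$ over $w\in H^1(\Omega)$, and it is attained at $u^g_\sigma$. Inserting $w=u^g_\tau$ gives the monotonicity inequality
\begin{equation}\label{eq:mono}
\langle g,(\Lambda(\sigma)-\Lambda(\tau))g\rangle\ge\int_\Omega(\tau-\sigma)|\nabla u^g_\tau|^2\dx.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:full} and \ref{thm:gal}]
Theorem~\ref{thm:full} is the case $G_n=\Ld$ of Theorem~\ref{thm:gal}. If the latter fails, there are $n_k\ge k$ and $\sigma_k,\tau_k\in\FF_{[a,b]}$ with
\[
\norm{P_{n_k}(\Lambda(\sigma_k)-\Lambda(\tau_k))P_{n_k}}<\tfrac1k\norm{\sigma_k-\tau_k}_\infty.
\]
Apply Lemma~\ref{lem:one} and put $g_k:=P_{n_k}g$, so that $\norm{g_k}\le1$ and $g_k\to g$. Then \eqref{eq:mono} and \eqref{eq:cont} give the contradiction
\[
\frac1k\ \ge\ \int_\Omega\kappa_k|\nabla u^{g_k}_{\tau_k}|^2\dx\ \longrightarrow\ \int_\Omega\kappa|\nabla u^g_\tau|^2\dx>0.\qedhere
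\]
\end{proof}

\section{Stability in the Complete Electrode Model}\label{sec:cem}

\subsection{Setting and main result}

For each $M\ge2$, let $E_1,\dots,E_M\subseteq\Sigma$ be nonempty, disjoint, relatively open electrodes with a fixed contact impedance $z>0$. Their dependence on $M$ is suppressed. Let $\R^M_\diamond$ be the space of vectors with sum zero, equipped with the Euclidean norm $|\cdot|$. A current $J\in\R^M_\diamond$ generates an interior potential $v=v^J_\sigma\in H^1(\Omega)$ and electrode voltages $V=:R_M(\sigma)J\in\R^M_\diamond$. They form the unique solution of
\begin{equation}\label{eq:cem}
\int_\Omega\sigma\nabla v\cdot\nabla w\dx+\frac1z\sum_{m=1}^M\int_{E_m}(v-V_m)(w-W_m)\ds=J\cdot W
\end{equation}
for all $(w,W)\in H^1(\Omega)\times\R^M$, see \cite{SCI}. It makes no difference whether $W$ is required to have sum zero, since adding the same constant to $w$ and to all $W_m$ changes neither side.

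We make one assumption on the electrodes.
\begin{itemize}
\item[(E)] For each $M$ there are disjoint measurable sets $\tilde E_m$ with $E_m\subseteq\tilde E_m\subseteq\Sigma$ that cover $\Sigma$ up to a null set, such that
\[
h_M:=\max_m\diam\tilde E_m\to0\quad\text{as }M\to\infty,\qquad |E_m|\ge c_E|\tilde E_m|,
\]
where $c_E>0$ is independent of $m$ and $M$.
\end{itemize}
For $\Sigma=\partial\Omega$, this follows from hypotheses (H1) and (H2) of \cite{H}. The Poincar\'e-type inequality (H2) is needed only for the constant function, for which it says that the $\tilde E_m$ cover $\partial\Omega$ up to a null set. We put $\mu_M:=\max_m|\tilde E_m|$. The set $\FF_{[a,b]}$ is that of Section~\ref{sec:cont}, with no further condition near $\partial\Omega$.

\begin{theorem}\label{thm:cem}
Under assumption {\rm(E)} there are $N\in\N$ and $c>0$ such that
\[
\norm{R_M(\sigma_1)-R_M(\sigma_2)}\ge\frac c{\mu_M}\norm{\sigma_1-\sigma_2}_\infty
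\quad\text{for all }M\ge N\text{ and }\sigma_1,\sigma_2\in\FF_{[a,b]}.
\]
In particular, $R_M$ is injective on $\FF_{[a,b]}$ for $M\ge N$.
\end{theorem}

Since $\mu_M\le|\Sigma|$, this implies \eqref{eq:intro} with a constant independent of $M$, and hence \cite[Theorem~3.1]{H}.

\subsection{Monotonicity and convergence of electrode potentials}

Dirichlet's principle for \eqref{eq:cem} reads
\[
J\cdot R_M(\sigma)J=\max_{(w,W)}\Big\{2J\cdot W-\int_\Omega\sigma|\nabla w|^2\dx-\frac1z\sum_{m=1}^M\int_{E_m}(w-W_m)^2\ds\Big\}.
\]
Inserting the maximizer for $\tau$, we obtain
\begin{equation}\label{eq:monocem}
J\cdot(R_M(\sigma)-R_M(\tau))J\ge\int_\Omega(\tau-\sigma)|\nabla v^J_\tau|^2\dx.
\end{equation}
To a current density $g\in\Ld$ we assign the electrode current
\begin{equation}\label{eq:J}
J=J_M(g):=\Big(\int_{\tilde E_m}g\ds\Big)_{m=1}^M\in\R^M_\diamond.
\end{equation}
The Cauchy--Schwarz inequality gives $|J|^2\le\mu_M\norm g^2$.

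\begin{lemma}\label{lem:cem}
There are numbers $\varepsilon_M\to0$ such that, for all $\sigma\in L^\infty(\Omega)$ with $\sigma\ge a$, all $g\in\Ld$ and $J=J_M(g)$,
\[
a\norm{\nabla(v^J_\sigma-u^g_\sigma)}\le\varepsilon_M\norm g+z^{-1}\varepsilon_M^2\norm{\nabla u^g_\sigma}.
\]
\end{lemma}

\begin{proof}
For $f\in L^2(\Sigma)$, let $\bar f_m$ be the mean of $f$ over $E_m$, and define $S_Mf:=f-\bar f_m$ on $\tilde E_m$. The operators $S_M$ are uniformly bounded on $L^2(\Sigma)$, because
\[
|\tilde E_m|\,\bar f_m^{\,2}\le c_E^{-1}\int_{E_m}f^2\ds.
\]
For uniformly continuous $f$ we have $S_Mf\to0$, because $h_M\to0$. Hence $S_M\to0$ strongly, and therefore uniformly on compact subsets of $L^2(\Sigma)$. The trace operator $\Hd\to L^2(\Sigma)$ is compact and $S_M$ annihilates constants. So there are $\varepsilon_M\to0$ with
\begin{equation}\label{eq:eps}
\norm{S_Mw}_{L^2(\Sigma)}\le\varepsilon_M\norm{\nabla w}\quad\text{for all }w\in H^1(\Omega).
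\end{equation}

Write $v=v^J_\sigma$, $u=u^g_\sigma$ and $E=\bigcup_mE_m$, and test \eqref{eq:cem} with $W_m=\bar w_m$. As $w-\bar w_m$ has mean zero on $E_m$, the constant $V_m$ may be replaced by $\bar v_m$. This gives
\[
\int_\Omega\sigma\nabla v\cdot\nabla w\dx+\frac1z\int_E(S_Mv)(S_Mw)\ds=\langle g,w-S_Mw\rangle.
\]
Subtracting \eqref{eq:cm} and choosing $w=v-u$, we find
\[
\int_\Omega\sigma|\nabla w|^2\dx+\frac1z\int_E(S_Mw)^2\ds=-\langle g,S_Mw\rangle-\frac1z\int_E(S_Mu)(S_Mw)\ds.
\]
The left side is at least $a\norm{\nabla w}^2$. By \eqref{eq:eps}, the right side is at most $(\varepsilon_M\norm g+z^{-1}\varepsilon_M^2\norm{\nabla u})\norm{\nabla w}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cem}}

If the theorem fails, there are $M_k\ge k$ and $\sigma_k,\tau_k\in\FF_{[a,b]}$ with
\[
\mu_{M_k}\norm{R_{M_k}(\sigma_k)-R_{M_k}(\tau_k)}<\tfrac1k\norm{\sigma_k-\tau_k}_\infty.
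\]
Apply Lemma~\ref{lem:one}, and let $v_k$ be the interior CEM potential for $M_k$ electrodes, conductivity $\tau_k$ and current $J_k:=J_{M_k}(g)$. By \eqref{eq:cont} we have $\nabla u^g_{\tau_k}\to\nabla u^g_\tau$ in $L^2(\Omega)^d$, so Lemma~\ref{lem:cem} gives $\nabla v_k\to\nabla u^g_\tau$ as well. Using $|J_k|^2\le\mu_{M_k}$ and \eqref{eq:monocem}, we arrive at the contradiction
\[
\frac1k\ \ge\ \frac{J_k\cdot(R_{M_k}(\sigma_k)-R_{M_k}(\tau_k))J_k}{\norm{\sigma_k-\tau_k}_\infty}
\ \ge\ \int_\Omega\kappa_k|\nabla v_k|^2\dx\ \longrightarrow\ \int_\Omega\kappa|\nabla u^g_\tau|^2\dx>0.
\]
This proves Theorem~\ref{thm:cem}.\qed

\end{document}
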